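\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aaa}{\mathscr{A}}
\newcommand{\bb}{\mathscr{B}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\title{\textbf{The exact trade-off for binary scalar products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kupavskii and Weltge found the largest possible product of the numbers of vertices and facets of a $d$-dimensional 2-level polytope, and Kupavskii and Tsarev found the second largest. We determine the entire trade-off between these two numbers. Every 2-level polytope is matched or exceeded in both by a polytope built from a segment by taking prisms and bipyramids, and all optimal polytopes are of this form. The result comes from a description of all possible sizes of two families that span $\R^d$ and have scalar products in $\{0,1\}$: they are bounded by the numbers of cliques and stable sets of one threshold graph on $d$ vertices. As a consequence, we prove the conjecture of Kupavskii and Tsarev on such families in full and find its equality cases.
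\end{abstract}

\section{Introduction}

A polytope is \emph{2-level} if, for each of its facets, the vertices outside the facet lie in a single hyperplane parallel to it. Hanner polytopes, order polytopes and stable set polytopes of perfect graphs all have this property; see~\cite{ACF} for many more examples. Write $f_0(P)$ and $f_{d-1}(P)$ for the numbers of vertices and facets of a $d$-dimensional polytope $P$. Bohn et al.~\cite{Bohn} conjectured that for a 2-level polytope these numbers cannot both be large. Kupavskii and Weltge proved their conjecture, and Kupavskii and Tsarev added a sharp stability statement.

\begin{theorem}[\cite{KW,KT}]\label{thm:old}
Every $d$-dimensional 2-level polytope $P$ has $f_0(P)f_{d-1}(P)\le d2^{d+1}$. If $d>1$ and $P$ is affinely isomorphic to neither the cube nor the cross-polytope, then
\[
f_0(P)f_{d-1}(P)\le (d-1)2^{d+1}+8(d-1).
\]
\end{theorem}

\noindent We find the best possible bound on either number in terms of the other. Define
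\[
\TT_0=\{(1,1)\},\qquad \TT_d=\bigl\{(2c,s+1),\ (c+1,2s)\ :\ (c,s)\in\TT_{d-1}\bigr\}.
\]
Pairs of numbers are always compared coordinatewise, and the word \emph{maximal} refers to this order. A \emph{threshold polytope} is one obtained from $[-1,1]$ by a sequence of steps, each of which replaces $Q$ by the prism $Q\times[-1,1]$ or by the bipyramid $\operatorname{Conv}\bigl((Q\times\{0\})\cup\{(\zero,\pm1)\}\bigr)$.

\begin{theorem}\label{thm:poly}
Let $P$ be a 2-level polytope of dimension $d\ge1$. Then there is $(c,s)\in\TT_{d-1}$ with
\[
f_0(P)\le 2c\qquad\text{and}\qquad f_{d-1}(P)\le 2s.
\]
If both inequalities are equalities for a maximal element $(c,s)$ of $\TT_{d-1}$, then $P$ is affinely isomorphic to a threshold polytope.
\end{theorem}

\noindent Each of these bounds is attained.

\begin{example}[Threshold polytopes]
A prism step doubles the number of vertices and adds two facets, and a bipyramid step does the reverse. Hence the $d$-dimensional threshold polytopes realise exactly the pairs $(2c,2s)$ with $(c,s)\in\TT_{d-1}$. They are Hanner polytopes, and in particular 2-level.
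\end{example}

\begin{example}[Cross-polytope $\times$ cube]\label{ex:Q}
For $0\le k\le d-1$, let $Q_{d,k}$ be the product of a $(d-k)$-dimensional cross-polytope and a $k$-dimensional cube. It has $2^{k+1}(d-k)$ vertices and $2^{d-k}+2k$ facets.
\end{example}

\noindent The two bounds of Theorem~\ref{thm:old} are the first two members of a hierarchy.

\begin{corollary}\label{cor:poly}
Let $0\le k\le d-1$, and let $P$ be a $d$-dimensional 2-level polytope with more than $2^k(d-k+1)$ vertices and more than $2^k(d-k+1)$ facets. Then
\[
f_0(P)f_{d-1}(P)\le (d-k)\bigl(2^{d+1}+k2^{k+2}\bigr).
\]
Equality is possible only if $P$ is affinely isomorphic to $Q_{d,k}$ or its polar, or if $(d,k)=(5,1)$ and $P$ is affinely isomorphic to the twice iterated bipyramid over the $3$-cube or its polar.

For $k=0$ no assumption on the numbers of vertices and facets is needed. For $k=1$ and $d\ge4$ it can be replaced by the assumption that $P$ is affinely isomorphic to neither the cube nor the cross-polytope.
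\end{corollary}

As in~\cite{KW,KT}, the results on polytopes rest on a statement about vectors. We call $(\aaa,\bb)$ a \emph{binary pair} in $\R^d$ if $\aaa$ and $\bb$ are non-empty, each of them linearly spans $\R^d$, and $\la a,b\ra\in\{0,1\}$ for all $a\in\aaa$, $b\in\bb$. It is shown in~\cite{KW} that then $|\aaa||\bb|\le(d+1)2^d$, and in~\cite{KT} that $|\aaa||\bb|\le d2^d+2d$ if both families have at least $d+2$ elements. Graphs are a natural source of binary pairs.

\begin{example}[Cliques and stable sets]\label{ex:graph}
The characteristic vectors of the cliques and of the stable sets of a graph $G$ on $d$ vertices form a binary pair in $\R^d$. We denote its sizes by $c(G)$ and $s(G)$; the empty set counts in both. Adding a dominating vertex turns $(c,s)$ into $(2c,s+1)$, and adding an isolated vertex turns it into $(c+1,2s)$. The graphs built by these two steps are the \emph{threshold graphs}. Thus $\TT_d$ consists of the pairs $(c(G),s(G))$ for threshold graphs $G$ on $d$ vertices.
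\end{example}

\noindent No binary pair does better than these. The \emph{sign matrix} of a binary pair is $\bigl((-1)^{\la a,b\ra}\bigr)_{a\in\aaa,\,b\in\bb}$, and $N(G)$ denotes the sign matrix of the pair in Example~\ref{ex:graph}. Two matrices are \emph{equivalent} if they differ by permuting and negating rows and columns.

\begin{theorem}\label{thm:vec}
Let $(\aaa,\bb)$ be a binary pair in $\R^d$.
\begin{itemize}
\item[(i)] There is $(c,s)\in\TT_d$ with $|\aaa|\le c$ and $|\bb|\le s$.
\item[(ii)] If $(|\aaa|,|\bb|)$ is a maximal element of $\TT_d$, then the sign matrix of $(\aaa,\bb)$ is equivalent to $N(G)$ for some threshold graph $G$ on $d$ vertices.
\end{itemize}
\end{theorem}

\noindent Passing to subfamilies in Example~\ref{ex:graph}, we see that for $d\ge1$ the possible sizes of binary pairs are exactly the pairs that lie between $(d,d)$ and an element of $\TT_d$. Theorem~\ref{thm:vec} also settles Conjecture~1 of~\cite{KT}, which is the inequality below; the cases $k=0,1$ are the two bounds quoted above. Let $\Gamma_{k,n}$ be the graph obtained from $n$ isolated vertices by adding $k$ dominating ones, so that $c(\Gamma_{k,n})=2^k(n+1)$ and $s(\Gamma_{k,n})=2^n+k$.

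\begin{corollary}\label{cor:vec}
Let $0\le k\le d$, and let $(\aaa,\bb)$ be a binary pair in $\R^d$ with $|\aaa|,|\bb|>2^{k-1}(d-k+2)$. Then
\[
|\aaa|\cdot|\bb|\le(2^{d-k}+k)\,2^k(d-k+1).
\]
In case of equality, the sign matrix or its transpose is equivalent to $N(G)$, where either $G=\Gamma_{k,d-k}$, or $(d,k)=(4,1)$ and $G$ is the graph with four vertices and one edge.
\end{corollary}

\paragraph{Outline}
Section~\ref{sec:prelim} attaches two graphs to a binary pair and collects facts about threshold graphs. The two parts of Theorem~\ref{thm:vec} are proved in Sections~\ref{sec:bound} and~\ref{sec:unique}, and Corollary~\ref{cor:vec} follows at the end of the latter. Section~\ref{sec:poly} contains the proofs of Theorem~\ref{thm:poly} and Corollary~\ref{cor:poly}.

\paragraph{Discussion of the proofs}
The arguments in~\cite{KW,KT} project along a vector of $\bb$ and use induction. Our proof of the bound is algebraic and does not use their results. Modulo $2$, the standard monomials of $\aaa$ are cliques of one graph, and those of $\bb$, taken for the opposite order, are cliques of another. The identity $\binom{\la a,b\ra}{2}=0$ forces the two graphs to be almost edge-disjoint. Each common edge is paid for by a drop in the rank of the matrix of scalar products modulo $2$.

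Several ingredients are borrowed. Standard monomials of $0/1$ point sets are a well-known counting tool, see~\cite{ARS}, and the use of opposite orders on a space and its annihilator is familiar from algebraic shifting~\cite{Kalai}. In Section~\ref{sec:unique} we change the order one wall at a time, as in the Gr\"obner walk~\cite{CKM}. The inequality $c(G)s(G)\le(d+1)2^d$ and its use for special classes of 2-level polytopes are due to Aprile, Cevallos and Faenza~\cite{ACF}. Bal, Cutler and Pebody~\cite{BCP} applied compression to this product. Threshold polytopes are the Hansen polytopes of threshold graphs, studied in~\cite{FHSZ}. The passage from polytopes to binary pairs follows~\cite{KW,KT}.

The maximal elements $(c,s)$ of $\TT_5$ with $c\le s$ are
\[
(6,32),\ (7,24),\ (8,20),\ (9,18),\ (10,17),\ (11,14),\ (12,13),
\]
in agreement with the computer enumeration of binary pairs in $\R^5$ reported in~\cite{KT}.

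\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[r]=\{1,\dots,r\}$, and $\overline G$ for the complement of a graph $G$. Note that $N(\overline G)=N(G)^\top$. Adding an isolated vertex to $G$ replaces $N=N(G)$ by
\begin{equation}\label{eq:plus}
N^+=\begin{pmatrix}N&N\\ \one&-\one\end{pmatrix},
\end{equation}
where $\one$ is a row of ones. Equivalent matrices $N$ give equivalent matrices $N^+$: negating a column of $N$ amounts to negating and swapping the two corresponding columns of $N^+$.

\subsection{Frames and standard monomials}

Fix a binary pair $(\aaa,\bb)$ in $\R^d$, $d\ge1$. The matrix $M=(\la a,b\ra)_{a\in\aaa,\,b\in\bb}$ has real rank $d$, distinct rows and distinct columns. Let $r\le d$ be its rank over $\F_2$, and let $L\subseteq\F_2^{\aaa}$ be its column space over $\F_2$. A \emph{frame} consists of functions $x_1,\dots,x_r:\aaa\to\F_2$ and $y_1,\dots,y_r:\bb\to\F_2$ such that
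\[
\la a,b\ra\equiv\sum_{i=1}^r x_i(a)y_i(b)\pmod 2\qquad\text{for all }a\in\aaa,\ b\in\bb.
\]
The $x_i$ form a basis of $L$, and every basis of $L$ extends to a unique frame. Since transvections generate $GL_r(\F_2)$, any two frames are connected by a sequence of \emph{shears}
\begin{equation}\label{eq:shear}
x_k\mapsto x_k+x_i,\qquad y_i\mapsto y_i+y_k\qquad(i\ne k).
\end{equation}

For $S\subseteq[r]$ and $w\in\R^r$ put $x_S=\prod_{i\in S}x_i$, $y_S=\prod_{i\in S}y_i$ and $w(S)=\sum_{i\in S}w_i$. The weight vector $w$ is \emph{generic} if the numbers $w(S)$ are distinct. For such $w$, write $T\prec S$ if $|T|<|S|$, or if $|T|=|S|$ and $w(T)<w(S)$. A set $S$ is \emph{$\aaa$-standard} if $x_S$ is not in the span of $\{x_T:T\prec S\}$. We define \emph{$\bb$-standard} sets in the same way, with $y$ in place of $x$ and \emph{with $-w$ in place of $w$}. Let $G_\aaa$ and $G_\bb$ be the graphs on $[r]$ whose edges are the $\aaa$-standard and the $\bb$-standard two-element sets, respectively.

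\begin{claim}\label{cl:standard}
The monomials $x_S$ with $S$ being $\aaa$-standard form a basis of $\F_2^\aaa$, and every $\aaa$-standard set is a clique of $G_\aaa$. The same holds for $\bb$. In particular, $|\aaa|\le c(G_\aaa)$ and $|\bb|\le c(G_\bb)$.
\end{claim}

\begin{proof}
The rows of $M$ are distinct modulo $2$, so the $x_i$ separate the points of $\aaa$. Hence the monomials span $\F_2^\aaa$, and the standard ones form a basis. Suppose that $x_S$ is a sum of monomials $x_T$ with $T\prec S$, and let $i\notin S$. Multiply this relation by $x_i$. As $x_i^2=x_i$ and $T\cup\{i\}\prec S\cup\{i\}$, the set $S\cup\{i\}$ is not standard either. Thus all subsets of a standard set are standard.
\end{proof}

\subsection{Auxiliary results}

We use the following characterisation of Chv\'atal and Hammer~\cite{CH}: a graph $G$ is threshold if and only if, for any two vertices $u,v$, one of their neighbourhoods in $G-u-v$ contains the other. In particular, threshold graphs are closed under complements and induced subgraphs, and two disjoint edges never form an induced subgraph of one. The next lemma is the usual compression argument (cf.~\cite{BCP}), with strictness recorded.

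\begin{lemma}\label{lem:compress}
If a graph $G$ on $d$ vertices is not threshold, then some element of $\TT_d$ is at least $(c(G),s(G))$ and different from it.
\end{lemma}

\begin{proof}
Take vertices $u,v$ whose neighbourhoods $R_u,R_v$ in $G-u-v$ are incomparable, and pick $p\in R_u\setminus R_v$ and $q\in R_v\setminus R_u$. Replace $R_u$ by $R_u\cap R_v$ and $R_v$ by $R_u\cup R_v$. A clique $K$ of $G-u-v$ is the trace of
\[
1+[K\subseteq R_u]+[K\subseteq R_v]+[uv\text{ is an edge}]\cdot[K\subseteq R_u\cap R_v]
\]
cliques of $G$, where brackets denote indicators. The replacement does not decrease this number, and increases it if $K=\{p,q\}$. The complement undergoes the same operation with $u$ and $v$ exchanged, and $\{p,q\}$ is a clique of $G$ or of $\overline G$. So neither $c(G)$ nor $s(G)$ decreases, and one of them increases. Repeating the step, we arrive at a threshold graph.
\end{proof}

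\begin{lemma}\label{lem:numeric}
Let $k,n\ge0$, and let $G$ be a threshold graph on $d=k+n$ vertices. If $k\ge1$, assume that $c(G),s(G)>2^{k-1}(n+2)$. Then
\[
c(G)s(G)\le 2^k(n+1)(2^n+k).
\]
In case of equality, either $G$ or $\overline G$ is $\Gamma_{k,n}$, or $(k,n)=(1,3)$ and $G$ or $\overline G$ has exactly one edge.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Passing to the complement if necessary, assume that $G$ is a threshold graph $G'$ with a dominating vertex added. With $c=c(G')$ and $s=s(G')$ we have
\[
c(G)=2c,\qquad s(G)=s+1,\qquad c(G)s(G)=2(cs+c).
\]
If $k=0$, then $2(cs+c)\le d2^d+2^d$. Equality forces $c=2^{d-1}$, so that $G$ is complete.

Let $k\ge1$ and put $u=2^{k-1}$. The assumption gives $c>u(n+2)/2$ and $s\ge u(n+2)$. It also gives $n\ge1$, since $c(G)\le2^d$. We consider two cases.

\begin{enumerate}
\item $c\le u(n+1)$. The induction hypothesis applies to $G'$ with parameters $(k-1,n)$, so
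\[
cs+c\le u(n+1)(2^n+k-1)+u(n+1)=u(n+1)(2^n+k),
\]
as required. In case of equality, $c=u(n+1)$ and $G'$ is extremal. It is not one of the exceptional graphs, since those have $6$ or $12$ cliques, whereas here we would have $c=8$. Nor is it $\overline{\Gamma_{k-1,n}}$, since $s>u(n+1)$. Thus $G'=\Gamma_{k-1,n}$ and $G=\Gamma_{k,n}$.

\item $c>u(n+1)$. The induction hypothesis applies to $G'$ with parameters $(k,n-1)$. With $W=2^n+2k$, it reads $cs\le unW$. As $s\ge u(n+2)$, we get
\begin{equation}\label{eq:c}
u(n+1)<c\le\frac{n}{n+2}\,W.
\end{equation}
We need $cs+c\le u(n+1)(W-k)$, so it is enough to show that
\begin{equation}\label{eq:need}
\frac{n}{n+2}\,W+uk(n+1)\le uW.
\end{equation}
\begin{enumerate}
\item[a)] $k\ge3$. By~\eqref{eq:c}, the left side of~\eqref{eq:need} is less than $(k+1)W\le uW$.
\item[b)] $k=2$. Here~\eqref{eq:c} forces $n\ge4$. Then $4(n+1)\le2^n+4=W$, so the left side of~\eqref{eq:need} is less than $2W=uW$.
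\item[c)] $k=1$. Here~\eqref{eq:c} forces $n\ge3$, and~\eqref{eq:need} becomes $(n+1)(n+2)\le2^{n+1}+4$. This is an equality for $n=3$ and strict for $n\ge4$.
\end{enumerate}
Hence equality in the lemma requires $(k,n)=(1,3)$, $c=6$ and $s=5$. Then $G$ has four vertices and six stable sets, so $\overline G$ has exactly one edge.\qedhere
\end{enumerate}
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:vec}(i)}\label{sec:bound}

The case $d=0$ is trivial, so let $d\ge1$. The first claim is the heart of the argument. It uses the values of the scalar products modulo $4$, and not just their parity.

\begin{claim}\label{cl:identity}
For every frame there are functions $f_i:\aaa\to\F_2$, $g_i:\bb\to\F_2$ and a matrix $E\in\F_2^{\aaa\times\bb}$ of rank at most $d-r$ such that, on $\aaa\times\bb$,
\begin{equation}\label{eq:identity}
\sum_{i<j}x_ix_j\,y_iy_j=E+\sum_{i}(x_ig_i+f_iy_i).
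\end{equation}
\end{claim}

\begin{proof}
Consider the effect of the shear~\eqref{eq:shear} on the left side of~\eqref{eq:identity}. For $j\ne i,k$ the sum $(x_iy_i+x_ky_k)x_jy_j$ is unchanged, while $x_ix_ky_iy_k$ changes by
\[
x_i\cdot(y_iy_k+y_k)+(x_ix_k)\cdot y_k.
\]
The set of functions of the form $\sum_i(x_ig_i+f_iy_i)$ is a linear space that contains this difference and does not depend on the frame. So it is enough to treat one frame.

Let $\Z_{(2)}$ be the ring of rationals with odd denominator. Choose an $r\times r$ submatrix $M_0$ of $M$ with odd determinant. Let $X$ consist of the $r$ columns of $M$ that meet $M_0$, let $Z$ consist of the $r$ rows that meet $M_0$, and put $Y=M_0^{-1}Z$. The entries of $X$ are in $\{0,1\}$, and those of $Y$ are in $\Z_{(2)}$. Over any field in which $M_0$ is invertible, the Schur complement $M-XY$ has rank $\operatorname{rank}M-r$. It therefore vanishes modulo $2$ and has rank $d-r$ over $\mathbb Q$. In other words,
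\[
XY=M+2D,
\]
where $D$ is a matrix over $\Z_{(2)}$ of rank $d-r$. The reductions modulo $2$ of the columns $X_i$ of $X$ and the rows $Y_i$ of $Y$ form a frame $x_i,y_i$. The reduction $E$ of $D$ has rank at most $d-r$.

Now apply the map $t\mapsto\binom t2=t(t-1)/2$, which takes $\Z_{(2)}$ to itself, to each entry of $XY$. For $m\in\{0,1\}$ and $t\in\Z_{(2)}$ we have $\binom{m+2t}{2}=t(2t+2m-1)\equiv t\pmod 2$, so the result is $E$ modulo $2$. On the other hand, since $X_i$ takes only the values $0$ and $1$,
\[
\binom{\sum_iX_iY_i}{2}=\sum_{i<j}X_iX_jY_iY_j+\sum_iX_i\binom{Y_i}{2}.
\]
Reducing modulo $2$ gives~\eqref{eq:identity}.
\end{proof}

\begin{claim}\label{cl:common}
For every frame and every generic $w$, the graphs $G_\aaa$ and $G_\bb$ have at most $d-r$ common edges.
\end{claim}

\begin{proof}
Let $e$ be a common edge. As $e$ is $\aaa$-standard, there is a linear functional $\lambda_e$ on $\F_2^\aaa$ with $\lambda_e(x_e)=1$ that vanishes on all $x_i$, and on $x_h$ for all pairs $h$ with $w(h)<w(e)$. As $e$ is $\bb$-standard, there is a linear functional $\mu_e$ on $\F_2^\bb$ with $\mu_e(y_e)=1$ that vanishes on all $y_i$, and on $y_h$ for all pairs $h$ with $w(h)>w(e)$. For common edges $e,e'$, apply $\lambda_e\otimes\mu_{e'}$ to~\eqref{eq:identity}:
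\[
(\lambda_e\otimes\mu_{e'})(E)=\sum_{|h|=2}\lambda_e(x_h)\,\mu_{e'}(y_h).
\]
Only pairs $h$ with $w(e)\le w(h)\le w(e')$ contribute. So these values form a triangular matrix with ones on the diagonal, indexed by the common edges. It is obtained from $E$ by left and right multiplication, and hence its order is at most $\operatorname{rank}E\le d-r$.
\end{proof}

\begin{claim}\label{cl:graph}
There is a graph $H$ on $r$ vertices with $|\aaa|\le c(H)$ and $|\bb|\le(4/3)^{d-r}s(H)$.
\end{claim}

\begin{proof}
Take $H=G_\aaa$. In any graph, at most a quarter of the cliques contain a given edge, because removing one or both of its ends from such a clique gives three more cliques. Thus deleting an edge preserves at least $3/4$ of the cliques. Delete from $G_\bb$ its common edges with $H$. What remains is a subgraph of $\overline H$, and Claims~\ref{cl:standard} and~\ref{cl:common} give the two bounds.
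\end{proof}

Let $G$ be the graph $H$ with $d-r$ isolated vertices added. It has $d$ vertices, and
\begin{equation}\label{eq:final}
c(G)=c(H)+d-r\ge|\aaa|+d-r,\qquad s(G)=2^{d-r}s(H)\ge|\bb|.
\end{equation}
By Lemma~\ref{lem:compress}, the pair $(c(G),s(G))$ is bounded by an element of $\TT_d$. This proves part~(i).\qed

\subsection{Proof of Theorem~\ref{thm:vec}(ii)}\label{sec:unique}

We use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$, and let $(|\aaa|,|\bb|)$ be maximal in $\TT_d$. By part~(i) we have $\zero\in\aaa,\bb$. By~\eqref{eq:final} and Lemma~\ref{lem:compress} we have $r=d$. Our goal is to show that one of the families has all but one of its points in a hyperplane.

Take any frame and any generic $w$, and put $H=G_\aaa$. Claim~\ref{cl:common} gives $G_\bb\subseteq\overline H$, so $|\aaa|\le c(H)$ and $|\bb|\le c(G_\bb)\le s(H)$. By maximality and Lemma~\ref{lem:compress}, these are equalities and $H$ is threshold. Together with Claim~\ref{cl:standard}, this yields the following.
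\begin{itemize}
\item[($*$)] For every frame and every generic $w$, the graph $H$ is threshold, its cliques are exactly the $\aaa$-standard sets, and its stable sets are exactly the $\bb$-standard sets.
\end{itemize}
Let $\Lambda$ be the span of $L$ and the constant function $1$.

\begin{claim}\label{cl:walk}
If a labelled graph $H$ arises from some frame and some generic weight vector, then for every generic weight vector there is a frame from which the same $H$ arises.
\end{claim}

\begin{proof}
For a fixed frame, $H$ depends only on the order of the pairs by weight. That is, it depends only on the chamber of $w$ in the arrangement of \emph{walls} $w(e)=w(h)$, where $e\neq h$ are pairs. Any two chambers are joined by a path that crosses one wall at a time. So let $w^0$ lie on exactly one wall, and let $w,w'$ be generic vectors on its two sides, so close to $w^0$ that all strict inequalities between the numbers $w^0(S)$ persist. Suppose that, in a given frame, $w$ and $w'$ give different graphs $H$ and $H'$. We must find a frame in which $w'$ gives $H$.

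For $\theta\in\R$, let $\Lambda_\theta$ be the span of $\Lambda$ and all $x_e$ with $|e|=2$ and $w^0(e)<\theta$. If a pair $e$ is not tied with another pair at $w^0$, then on either side of the wall it is an edge precisely when $x_e\notin\Lambda_{w^0(e)}$. If $e$ and $h$ are tied with weight $\theta$, then on either side the number of edges among them is the dimension of the span of $x_e,x_h$ modulo $\Lambda_\theta$. Their status changes across the wall only if
\begin{equation}\label{eq:flip}
x_e,x_h\notin\Lambda_\theta\qquad\text{and}\qquad x_e+x_h\in\Lambda_\theta,
\end{equation}
and in that case the edge is the lighter of the two. There are two kinds of walls.

\begin{enumerate}
\item The wall is $w_i+w_j=w_k+w_l$ with $i,j,k,l$ distinct. The only tie is between $ij$ and $kl$, so $x_ix_j+x_kx_l\in\Lambda_\theta$ for $\theta=w^0_i+w^0_j$. Multiplying by $x_k$, we express $x_ix_jx_k$ through monomials of degree at most $2$ and cubic monomials of smaller $w^0$-weight. So $\{i,j,k\}$ is not $\aaa$-standard for $w$, and by~($*$) it is not a clique of $H$. By symmetry, no triple in $\{i,j,k,l\}$ is a clique of $H$. The graph $G_\bb=\overline H$ changes across the wall as well, so the same argument for $\bb$ shows that none of these triples is stable in $H$.

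This is impossible. Indeed, up to complement, a threshold graph on four vertices has a dominating vertex. The other three vertices either span an edge, which gives a triangle, or form a stable set.

\item The wall is $w_i=w_k$, say with $w_i<w_k$ and $w'_i>w'_k$. The ties are between $ij$ and $kj$ for $j\ne i,k$; let $\theta_j=w^0_i+w^0_j$. Let $J$ be the set of those $j$ for which exactly one of $ij,kj$ is an edge. It is the same for $H$ and $H'$. Since $H\ne H'$, some $j\in J$ is adjacent to $i$ in $H$ and to $k$ in $H'$. Neighbourhoods are nested in both graphs, so this is true of every $j\in J$. By~\eqref{eq:flip}, we have $(x_i+x_k)x_j\in\Lambda_{\theta_j}$ for all $j\in J$.

Apply the shear~\eqref{eq:shear}. It changes $x_ix_k$ by an element of $\Lambda$, preserves the span of $x_ix_j,x_kx_j$ for each $j\ne i,k$, and fixes all other quadratic monomials. So it preserves every $\Lambda_\theta$, the status of the untied pairs, and the number of edges among $ij,kj$. In the new frame $x_kx_j\in\Lambda_{\theta_j}$ for all $j\in J$, so for $w'$ the edge among $ij,kj$ is $ij$. Thus $w'$ gives $H$ in the new frame.\qedhere
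\end{enumerate}
\end{proof}

A threshold graph has an isolated or a dominating vertex. Exchanging $\aaa$ with $\bb$, $x$ with $y$, and $w$ with $-w$ replaces $H$ by $\overline H$ and transposes the sign matrix. We may therefore assume that, for some frame and some weights, vertex $1$ is isolated in $H$.

\begin{claim}\label{cl:apex}
The indicator function of some point $a^*\in\aaa$ belongs to $\Lambda$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:walk}, we may assume that the pairs containing $1$ are lighter than all other pairs. None of them is standard, so, going through them in increasing order, we get $x_1x_j\in\Lambda$ for all $j$. Put $z=x_1$. Then $z\Lambda\subseteq\Lambda$. Since $L$ consists of the functions in $\Lambda$ that vanish at $\zero$, we also have $zL\subseteq L$. Hence $L=L_0\oplus L_1$, where $L_\eps$ consists of the functions in $L$ supported on $\aaa_\eps=\{a\in\aaa:z(a)=\eps\}$. Both sets $\aaa_\eps$ are non-empty.

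Take a new frame with all $x_i$ in $L_0\cup L_1$, and any generic weights. This splits the vertices of the new graph into two classes. No edge joins the classes, since the corresponding products are zero. The graph is threshold by~($*$), so one of the classes, say that of $L_\eps$, contains no edge. Then every standard monomial of degree at least $2$ is a product of functions from $L_{1-\eps}$ and vanishes on $\aaa_\eps$.

Pick $a^*\in\aaa_\eps$ and expand its indicator in standard monomials. Multiply the expansion by the indicator of $\aaa_\eps$, which is $z$ or $1+z$. The terms of degree at least $2$ disappear, and the others stay in $\Lambda$.
\end{proof}

We may assume that $a^*\ne\zero$. Otherwise, pick $a_0\in\aaa\setminus\{\zero\}$, translate $\aaa$ by $-a_0$, and negate each $b\in\bb$ with $\la a_0,b\ra=1$. This gives a binary pair in which some columns of $M$ are complemented and the others are unchanged. The sizes, the space $\Lambda$ and the equivalence class of the sign matrix stay the same, while $a^*$ moves to $-a_0$.

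Now the indicator of $a^*$ lies in $L$. So the rows of $M$ indexed by $\aaa'=\aaa\setminus\{a^*\}$ have rank $d-1$ over $\F_2$. Suppose that $\aaa'$ spans $\R^d$. Claim~\ref{cl:graph}, applied to $(\aaa',\bb)$, gives a graph $H_0$ on $d-1$ vertices with $|\aaa|\le c(H_0)+1$ and $|\bb|\le\frac43s(H_0)<2s(H_0)$. After adding an isolated vertex to $H_0$ and using Lemma~\ref{lem:compress}, we get a contradiction with maximality.

Thus $\aaa'$ spans a hyperplane. Let $\bb'$ be the orthogonal projection of $\bb$ onto it, so that $(\aaa',\bb')$ is a binary pair in dimension $d-1$. A vector $b\in\bb$ is determined by its projection and by $\la a^*,b\ra$, whence $|\bb|\le2|\bb'|$. By part~(i), there is a maximal $(c,s)\in\TT_{d-1}$ with $(|\aaa'|,|\bb'|)\le(c,s)$. Then $(|\aaa|,|\bb|)\le(c+1,2s)\in\TT_d$, and equality must hold. It follows that $(|\aaa'|,|\bb'|)=(c,s)$ and $|\bb|=2|\bb'|$.

Consequently, up to the order of rows and columns, the sign matrix of $(\aaa,\bb)$ is obtained from that of $(\aaa',\bb')$ by the operation~\eqref{eq:plus}. By induction, the latter matrix is equivalent to $N(G')$ for a threshold graph $G'$ on $d-1$ vertices. Adding an isolated vertex to $G'$ gives the required graph.\qed

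\begin{proof}[Proof of Corollary~\ref{cor:vec}]
Every element of $\TT_d$ that is at least $(|\aaa|,|\bb|)$ satisfies the assumption of Lemma~\ref{lem:numeric}, and by Theorem~\ref{thm:vec}(i) there is such an element. This gives the inequality. In case of equality, every such element equals $(|\aaa|,|\bb|)$, so this pair is maximal in $\TT_d$. Theorem~\ref{thm:vec}(ii) provides a threshold graph, and Lemma~\ref{lem:numeric} identifies it.
\end{proof}

\subsection{Application to 2-level polytopes}\label{sec:poly}

Let $Q=-Q$ be a centrally symmetric 2-level polytope. Choose one vertex $v$ from each antipodal pair. Choose one facet from each parallel pair, together with the linear functional $\varphi$ that equals $1$ on it. The values $\varphi(v)=\pm1$ form the \emph{sign matrix} of $Q$, which is well defined up to equivalence. It determines $Q$ up to linear isomorphism, since the chosen functionals map $Q$ injectively onto the convex hull of the rows and their negatives.

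The segment has sign matrix $(1)$. A bipyramid step acts on sign matrices by~\eqref{eq:plus}, and a prism step acts by the transposed operation. Hence, for a threshold graph $G$ on $d-1$ vertices, $N(G)$ is the sign matrix of a $d$-dimensional threshold polytope $P(G)$. Isolated vertices correspond to bipyramid steps and dominating vertices to prism steps. In particular, $P(\overline G)$ is the polar of $P(G)$, and $P(\Gamma_{k,d-1-k})=Q_{d,k}$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $P\subset\R^d$, and abbreviate $f_0=f_0(P)$ and $f_{d-1}=f_{d-1}(P)$. For a facet $F$, let $\sigma_F$ be the affine function that is $0$ on $F$ and $1$ on the remaining vertices. We consider two cases.

\begin{enumerate}
\item No two facets are parallel. Place the origin at a vertex. For each $F$, one of $\sigma_F$ and $1-\sigma_F$ has the form $\la\cdot,b_F\ra$. The vectors $b_F$ are distinct and non-zero, and they span $\R^d$ because $P$ is bounded. So the vertex set and $\{b_F\}\cup\{\zero\}$ form a binary pair of sizes $(f_0,f_{d-1}+1)$. Every element of $\TT_d$ is at most $(2c,2s)$ for some $(c,s)\in\TT_{d-1}$. Thus Theorem~\ref{thm:vec} gives $f_0\le2c$ and $f_{d-1}<2s$.

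\item There are parallel facets $F_0,F_1$. Assume that $F_0$ has at least as many vertices as $F_1$, and place the origin at a vertex of $F_0$. Let $U$ be the span of $F_0$, let $\aaa$ be the vertex set of $F_0$, and let $\bb$ be the set of all $b\in U$ with $\la a,b\ra\in\{0,1\}$ for all $a\in\aaa$. For each facet $F\ne F_0,F_1$, the restriction of $\sigma_F$ to $U$ is non-constant, and so it is one of the $2(|\bb|-1)$ functions
\begin{equation}\label{eq:list}
\la\cdot,b\ra,\qquad 1-\la\cdot,b\ra,\qquad b\in\bb\setminus\{\zero\}.
\end{equation}
Since $F_0$ is bounded, $\bb$ spans $U$, and $(\aaa,\bb)$ is a binary pair in dimension $d-1$. We make the following observation.
\begin{itemize}
\item[($\dagger$)] An affine function that takes values in $\{0,1\}$ on the vertices of $P$ and is non-constant on $U$ is determined by its restriction to $U$.
\end{itemize}
Indeed, two such functions with the same restriction differ by a constant on $F_1$. Each takes both values $0$ and $1$ on the vertices of $F_1$, so the constant is zero.

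It follows that $f_{d-1}\le2+2(|\bb|-1)=2|\bb|$. Also $f_0\le2|\aaa|$, and Theorem~\ref{thm:vec}(i) gives the required bound.
\end{enumerate}

Now suppose that $(f_0,f_{d-1})=(2c,2s)$ with $(c,s)$ maximal in $\TT_{d-1}$. The first case is excluded by its strict inequality. In the second, maximality forces $(|\aaa|,|\bb|)=(c,s)$. Hence $F_0$ contains exactly half of the vertices, and every function in~\eqref{eq:list} is the restriction of some $\sigma_F$. By~($\dagger$), for every facet $F$ there is a facet $F'$ with $\sigma_{F'}=1-\sigma_F$.

The same reasoning applies to each of these parallel pairs, so every facet contains exactly half of the vertices. At the centroid of the vertices, all the $\sigma_F$ therefore equal $1/2$. The reflection in the centroid exchanges $\sigma_F$ and $1-\sigma_F$, so $P$ is centrally symmetric, with facet functionals $1-2\sigma_F$.

To compute the sign matrix of $P$, choose the vertices of $F_0$ and the facets through the vertex that we placed at the origin. The restrictions to $U$ of the corresponding $\sigma_F$ are exactly the functions $\la\cdot,b\ra$ with $b\in\bb$. So $P$ has the same sign matrix as $(\aaa,\bb)$. By Theorem~\ref{thm:vec}(ii), this matrix is equivalent to $N(G)$ for a threshold graph $G$ on $d-1$ vertices, and $P$ is affinely isomorphic to $P(G)$.
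\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Apply Lemma~\ref{lem:numeric}, with $n=d-1-k$, to any pair $(c,s)$ given by Theorem~\ref{thm:poly}. Its assumption holds, and
\[
f_0f_{d-1}\le4cs\le2^{k+2}(d-k)(2^{d-1-k}+k)=(d-k)\bigl(2^{d+1}+k2^{k+2}\bigr).
\]
For $k=0$ the lemma requires no assumption. In case of equality we may take $(c,s)$ maximal, so $P$ is affinely isomorphic to some $P(G)$. The graphs listed in Lemma~\ref{lem:numeric} give the polytopes in the statement.

It remains to treat $k=1$ and $d\ge4$ when $\min(f_0,f_{d-1})\le2d$ and $P$ is neither a cube nor a cross-polytope. We show, by a variant of the argument in~\cite{KT}, that
\begin{equation}\label{eq:78}
f_0f_{d-1}\le\tfrac78\,d2^{d+1}.
\end{equation}
This suffices: the right side is strictly less than $(d-1)(2^{d+1}+8)$, because $(8-d)2^{d-2}<8(d-1)$ for $d\ge4$. We use the standard fact that a polynomial of degree at most $t$ that does not vanish identically on $\{0,1\}^d$ is non-zero on at least $2^{d-t}$ of its points. (Take a monomial of top degree in its multilinear form, and fix the other variables arbitrarily.)

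\begin{enumerate}
\item $f_{d-1}\le2d$. Use $d$ of the functions $\sigma_F$, with independent linear parts, as coordinates. The vertices then lie in $\{0,1\}^d$. As $P$ is not the whole cube, some $\sigma_F$ is negative at a point of $\{0,1\}^d$. The polynomial $\sigma_F^2-\sigma_F$ is non-zero there and vanishes at all vertices of $P$. Hence $f_0\le\frac342^d$, which gives~\eqref{eq:78}.

\item $f_0\le2d$. If no two facets are parallel, then we have seen that $(f_0,f_{d-1}+1)$ are the sizes of a binary pair in $\R^d$. Theorem~\ref{thm:vec} and Lemma~\ref{lem:numeric} give $f_0f_{d-1}<(d+1)2^d$, and~\eqref{eq:78} follows.

Otherwise there are parallel facets $F_0,F_1$, and both are simplices. Let $v_1,\dots,v_d$ be the vertices of $F_0$. By~($\dagger$), the vectors $(\sigma_F(v_1),\dots,\sigma_F(v_d))$ are $f_{d-1}$ distinct points of $\{0,1\}^d$. For distinct vertices $p,q$ of $F_1$, write $p-q=\sum_i\alpha_iv_i$ with $\sum_i\alpha_i=0$, and put $\ell(t)=\sum_i\alpha_it_i$. At the point associated with $F$, the form $\ell$ equals $\sigma_F(p)-\sigma_F(q)$, so $\ell^3-\ell$ vanishes there. If $f_{d-1}\le\frac782^d$, we are done. If not, $\ell$ takes only the values $0,\pm1$ on $\{0,1\}^d$, which means that $p-q=v_i-v_j$ for some $i\neq j$.

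So we may assume that all differences of distinct vertices of $F_1$ have this form. Fix $q$. Any two of the $d-1$ differences $p-q=v_i-v_j$ must share the index $i$ or the index $j$. Hence all of them share $i$, or all of them share $j$. Accordingly, $F_1$ is a translate of $-F_0$ or of $F_0$. In the first case $P$ is a cross-polytope, which is excluded. In the second it is a prism over a simplex and has $d+2\le\frac782^d$ facets, so~\eqref{eq:78} holds.\qedhere
\end{enumerate}
\end{proof}

\end{document}
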